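\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\stat}[1]{\vskip.3cm\noindent{\bf #1:}}
\newcommand{\pf}[1]{\vskip.3cm{\it #1:}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\begin{document}

\title{CHAOS AT EVERY NON--ZERO ENERGY IN A WEAKLY INTEGRABLE SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planar system with potential $(C-\sin\vartheta\cos\ln r)/r^2$ is separable at zero energy. Pucacco and Rosquist applied Poincar\'e's theorem to exclude a second invariant depending analytically on the energy, which leaves each individual energy undecided. We show that there are no exceptional energies. For $-1<C<1$, every non-zero energy surface contains infinitely many horseshoes and admits no real-analytic second invariant. For every real $C$, no such surface admits a meromorphic one. The horseshoes come from an exponentially small splitting of separatrices, which we detect, without computing its size, at a point where two complex singularities of the perturbation collide.
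\end{abstract}

\section{Introduction}

A Hamiltonian system is called {\it weakly integrable} if it has a second invariant on one energy surface. Such invariants were studied by Hall (1983), and Rosquist and Pucacco (1995) constructed large families of them by conformal transformations. The prototype, associated with the generating function $S(z)=iz^2$, is
\begin{equation}\label{H}
{\cal H}=\tfrac12\Bigl(p_r^2+\frac{p_\vartheta^2}{r^2}\Bigr)+\frac{C-\sin\vartheta\cos(\ln r)}{r^2},
\end{equation}
which conserves $rp_rp_\vartheta-\cos\vartheta\sin(\ln r)$ when ${\cal H}=0$.

Pucacco and Rosquist (2004, hereafter PR) considered (\ref{H}) for $0<C\le1$, with the energy $E$ as a small parameter. Their Theorem 5 excludes invariants which are power series in $E$. As they point out, this does not exclude an invariant at any fixed value of $E$. Their later papers (2005, 2017) develop the construction of weakly integrable systems, and we know of no work which settles the question.

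The general tools do not settle it either. Recent extensions of Poincar\'e's theorem (Yagasaki, 2021; Motonaga and Yagasaki, 2023; Gidea and Motonaga, 2026) still assume analytic or meromorphic dependence on the parameter. For a fixed parameter one looks for homoclinic orbits, but the separatrices born at a resonance split by an exponentially small amount (Fontich and Sim\'o, 1990). Asymptotic formulae are known for perturbations which are trigonometric polynomials in the angle (Baldom\'a, Fontich, Guardia and Seara, 2012; Guardia, 2012) and for certain meromorphic ones (Guardia and Seara, 2012). In action-angle variables the perturbation in (\ref{H}) is of neither kind: it has branch points with imaginary exponents.

We prove that, for $-1<C<1$ and {\it every} $E\ne0$, the surface ${\cal H}=E$ contains infinitely many horseshoes and has no real-analytic second invariant (Theorem 8). A scaling symmetry reduces this to the splitting of one separatrix for all small non-zero values of a parameter. We continue the stable and unstable curves to a complex point where two branch points pinch the path of the time variable. Each curve is regular there on its own side, while the map which crosses the pinch is singular, so the curves cannot coincide. The use of complex analysis to exclude separatrix connections goes back to Ushiki (1980), and Delshams and Ram\'\i rez-Ros (1996) used singularities in this way at the level of the Melnikov function. The argument is also close in spirit to the singularity confinement test of Grammaticos, Ramani and Papageorgiou (1991). A separate argument, based on Ziglin (1982), excludes meromorphic invariants for all real $C$ and all $E\neq0$ (Theorem 9).

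The paper is organized as follows: section 2 reduces the system near a resonant torus; section 3 proves a criterion for splitting; section 4 verifies its hypotheses and proves the two non-integrability theorems; section 5 gives the conclusions.

\section{The system near a resonant torus}

Until section 4.3 we fix $C$ with $-1<C<1$.

\subsection{Regularization and scaling}

Following PR, put $u=\ln r$, $\phi=\vartheta-\pi/2$ and $d\eta=dt/r^2$. The motion at energy $E$ becomes the motion on the zero level of
\begin{equation}\label{HN}
{\cal H}_N=\tfrac12(p_u^2+p_\phi^2)+C-\cos\phi\cos u-Ee^{2u}.
\end{equation}
For an integer $k$, let $\alpha=\phi+u$ and $\beta=\phi-u-2\pi k$, and take their $\eta$-derivatives as momenta. We obtain
\begin{equation}\label{HP}
{\cal H}_P=\tfrac12(p_\alpha^2+p_\beta^2)-\cos\alpha-\cos\beta+\epsilon e^{\alpha-\beta}=-2C,
\qquad \epsilon=-2Ee^{-2\pi k}.
\end{equation}
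We call the square $|\alpha|,|\beta|<\pi$ the {\it $k$-th cell}. The cells are disjoint regions of the plane which shrink to the origin as $k\to+\infty$. Thus every surface $E\ne0$ contains copies of (\ref{HP}) with arbitrarily small non-zero $\epsilon$.

\subsection{Complex angles}

A librating pendulum of modulus $\kappa$ and action $J$ has energy $h(J)=2\kappa^2-1$ and frequency $\omega=\pi/2K$, where $K,K'$ are the complete elliptic integrals. Since $K$ increases with $\kappa$, we have $h''<0$. With $\sigma=\pi K'/2K$, the Fourier series of the Jacobi function cn gives the position as a function of the angle variable:
\[
{\cal A}(\theta,J)=4\sum_{m\ {\rm odd}}\frac{\sin m\theta}{m\cosh m\sigma},\qquad
{\cal A}(\pi-\theta,J)={\cal A}(\theta,J)=-{\cal A}(-\theta,J).
\]
Put $\theta=\xi+i\sigma$ and $x=e^{-i\xi}$. Summing the slowly convergent part of the series, we get
\begin{equation}\label{P}
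P(\xi,J):=e^{\cal A}=\Bigl(\frac{1+x}{1-x}\Bigr)^{2i}
\exp\Bigl(-8i\sum_{m\ {\rm odd}}\frac{\cos m\xi}{m(1+e^{2m\sigma})}\Bigr).
\end{equation}
Let $J_0,\sigma_0$ correspond to $\kappa^2=(1-C)/2$. The last factor in (\ref{P}) is holomorphic for $|\Im\xi|<2\sigma$, and the exponent $2i$ is imaginary. Hence $P$ is holomorphic and {\it bounded} for $J$ in a complex neighbourhood of $J_0$ and $\xi$ in the slit strip
\[
{\cal D}=\{|\Im\xi|<\tfrac32\sigma_0\}\setminus\bigl(\pi\mathbb Z+i[0,\infty)\bigr).
\]
Write $P=\sum_{m\in\mathbb Z}a_m(J)x^m$ for $-2\sigma<\Im\xi<0$. For real $J$ the last factor takes conjugate values of modulus one at $x=\pm1$. Singularity analysis at these two points (Flajolet and Odlyzko, 1990) gives, as $m\to+\infty$,
\begin{equation}\label{am}
a_m=\frac{1}{|\Gamma(2i)|\,m}\Bigl[e^{i(2\ln m+\gamma)}+(-1)^me^{-i(2\ln m+\gamma)}+O(1/m)\Bigr].
\end{equation}
Here $\gamma=\gamma(J)$ is real and continuous, and the error is uniform for real $J$ near $J_0$.

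\subsection{Reduction at a resonance}

Let $q$ be a large odd integer and $p=q+2$. On the level $h(J_1)+h(J_2)=-2C$ the frequency ratio is strictly monotone and equals $1$ at $(J_0,J_0)$. So there is a point $J^*$ with $\omega_1/p=\omega_2/q=:\varpi$, and $J^*\to(J_0,J_0)$ as $q\to\infty$. The integer $q$ will be fixed before $\epsilon$ tends to zero.

Set $\nu=0$ if $\epsilon<0$ and $\nu=1$ if $\epsilon>0$, and write $\alpha={\cal A}(\theta_1+\nu\pi,J_1)$, $\beta={\cal A}(\theta_2,J_2)$. In the canonical angles $\xi_1=\theta_1-i\sigma(J_1)$, $\xi_2=\theta_2+i\sigma(J_2)$, the singularities do not move with the actions:
\[
e^{\alpha-\beta}=P(\xi_1+\nu\pi,J_1)\,P(-\xi_2,J_2).
\]
Introduce canonical pairs $(\psi,I)$ and $(s,\Lambda)$ by
\begin{equation}\label{lin}
\xi_1=ps+\frac{\psi}{2q},\quad \xi_2=qs-\frac{\psi}{2p},\quad
J_1=J_1^*+qI+\frac{\Lambda}{2p},\quad J_2=J_2^*-pI+\frac{\Lambda}{2q}.
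\end{equation}
Solve (\ref{HP}) for $-\Lambda=k_0(I)+\epsilon F$ and use $s$ as time. The implicit function theorem involves only derivatives in the actions, so $F$ is bounded and holomorphic for $\xi_1,-\xi_2\in{\cal D}$ and small $I,\epsilon$. Moreover,
\[
k_0'(0)=0,\qquad k_0''(0)=\frac{q^2h''(J_1^*)+p^2h''(J_2^*)}{\varpi}<0,\qquad
F|_{I=\epsilon=0}=\frac{e^{\alpha-\beta}}{\varpi}.
\]
With $\mu=\sqrt{|\epsilon|}$ and $\mu v=k_0'(I)$, the equations of motion become
\begin{equation}\label{eom}
\frac{d\psi}{ds}=\mu v+\mu^2A,\qquad \frac{dv}{ds}=\mu\,\partial_\psi B.
\end{equation}
The functions $A$ and $B$ of $(\psi,s,\mu v,\epsilon)$ are $2\pi$-periodic in $s$. They are bounded and holomorphic for small $\mu v,\epsilon$ and for $s$ in
\[
S_\psi=\{s:\ \xi_1\in{\cal D},\ -\xi_2\in{\cal D}\}.
\]
At $\mu=0$, $B$ reduces to $B_0={\rm sgn}(\epsilon)\,c_*\,e^{\alpha-\beta}|_{J=J^*}$, with $c_*>0$.

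Put $L=q\sigma(J_1^*)+p\sigma(J_2^*)$ and
\[
\Omega=\{|\Re\psi|<4,\ -L-1<\Im\psi<1\}\setminus\bigl(\pi\mathbb Z+i[0,\infty)\bigr).
\]
For large $q$ and $\psi\in\Omega$, the set $S_\psi$ is a horizontal strip, slit upwards from the points $\pi m/p-\psi/2pq$ and downwards from the points $\pi l/q+\psi/2pq$, with $m,l\in\mathbb Z$. These slits are disjoint, so $S_\psi$ is simply connected. It contains $\pi/2+\pi\mathbb Z$, because $p$ and $q$ are odd. As $\psi\to0$, opposite slits meet at $s\in\pi\mathbb Z$ and nowhere else. We call $\psi=0$ the {\it pinch}.

Let $\Phi_j$ be the map from the section $s=\pi j-\pi/2$ to the section $s=\pi j+\pi/2$, obtained by integrating (\ref{eom}) in $S_\psi$. It depends only on the parity of $j$. On compact subsets of $\Omega\times\mathbb C$ these maps are holomorphic, also in $\mu$, and
\begin{equation}\label{Phi}
\Phi_j={\rm id}+O(\mu),\qquad \Phi:=\Phi_1\circ\Phi_0={\rm id}+2\pi\mu\,(v,W'(\psi))+O(\mu^2).
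\end{equation}
Here $W$ is the average of $B_0$ over a period in $S_\psi$.

Applying (\ref{lin}) to $\theta_1,\theta_2$ instead gives real variables $\psi^r,s^r$ and a real return map on $s^r=-\pi/2$. The flow along a short imaginary time interval conjugates this map to $\Phi$. The conjugacy is holomorphic and has the form $(\psi^r,v)\mapsto(\psi^r-iL,v)+O(\mu)$.

The real system is reversible under $(\psi^r,s^r)\mapsto(-\psi^r,-\pi-s^r)$, which sends each $\theta_j$ to $\pi-\theta_j$ modulo $2\pi$. So $W$ is real and even in $\psi+iL$. Up to an additive constant, for $\Im\psi<0$,
\begin{equation}\label{W}
W=\sum_{n\ge1}w_n\bigl(e^{-in\psi}+e^{in\psi-2nL}\bigr),\qquad
w_n={\rm sgn}(\epsilon)\,c_*(-1)^{n\nu}a_{nq}(J_1^*)\,a_{np}(J_2^*).
\end{equation}
The $w_n$ are real. By (\ref{am}) they are $O(n^{-2})$, so the series also converges for real $\psi$.

\section{Splitting of separatrices}

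\subsection{The criterion}

\stat{Theorem 1} Fix $q$ and the sign of $\epsilon$. Suppose that, for some $c>0$:

1. $-\Im W(x)\ge c\sin x$ for $0<x<\pi$;

2. $\max_{t_0\le t\le5t_0}|t\,W''(-it)|\ge c$ for all small $t_0>0$.

\noindent
Then, for all sufficiently small $\epsilon\neq0$ of that sign, the level (\ref{HP}) contains a hyperbolic periodic orbit with a transverse homoclinic orbit. Both lie near the torus $J=J^*$.

\vskip.3cm
Condition 1 ensures that the complex separatrix reaches the pinch, and condition 2 says that $W$ is singular there. The proof takes four lemmas. We write $\ell=\ln(1/\mu)$.

\subsection{One step near the pinch}

On the initial and final sections of $\Phi_j$ we use, respectively, the coordinates
\[
z=\psi+\tfrac\pi2\mu v,\qquad \hat z=\hat\psi-\tfrac\pi2\mu\hat v,
\]
where $(\hat\psi,\hat v)=\Phi_j(\psi,v)$. For a small $\rho_0$, let
\[
\Sigma=\{0<|z|<\rho_0,\ -5\pi/4<\arg z<\pi/4\}.
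\]

\stat{Lemma 2} There are holomorphic functions $f_0,f_1$ on $\Sigma$ with
\[
f_0+f_1=2\pi W',\qquad f_j=O(\ln(1/|z|)),\qquad f_j'=O(1/|z|).
\]
For bounded $v$ and small $\mu$, the map $\Phi_j$ continues holomorphically to $z\in\Sigma$, $|z|>\mu^{7/4}$, where
\begin{equation}\label{step}
\hat z=z+O(\mu^2\ell),\qquad \hat v=v+\mu f_j(z)+O\bigl(\mu^2\ell+\mu^3\ell/|z|\bigr).
\end{equation}
The same holds for $\Phi_j^{-1}$, with the two sections exchanged and $-f_j$ in place of $f_j$.

\pf{Proof} Measure $s$ from $\pi j$. The two slits of $S_z$ which approach each other start at $-z/2pq$, going up, and at $z/2pq$, going down. Take a fixed path from $-\pi/2$ to $\pi/2$ which follows the line $e^{3\pi i/8}\mathbb R$ near $s=0$ and otherwise runs in $S_0$.

If $z$ is in the sector $-9\pi/16<\arg z<\pi/4$, the downward slit lies in this sector and the upward slit in the opposite one. Both sectors make an angle of at least $\pi/16$ with the line. Hence there is $c_1>0$ such that $s\in S_\psi$ whenever $s$ is on the path and $|\psi-z|<2c_1(|z|+|s|)$. For $|\psi-z|\le c_1(|z|+|s|)$, Cauchy's estimates give
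\[
\partial_\psi^mB=O\bigl((|z|+|s|)^{-m}\bigr)\quad(m=1,2),\qquad
\partial_\psi(B-B_0)=O\bigl(\mu/(|z|+|s|)\bigr).
\]
Define $f_j(z)=\int\partial_\psi B_0(z,s)\,ds$ along the path. The stated properties of $f_j$ follow.

As long as a solution of (\ref{eom}) satisfies $|\psi(s)-z|\le c_1(|z|+|s|)$ and $|v(s)-v|\le1$, integration gives
\[
v(s)=v+O(\mu\ell),\qquad \psi(s)=z+\mu vs+O(\mu^2\ell).
\]
Since $|z|>\mu^{7/4}$, the two inequalities persist along the whole path. This proves the formula for $\hat z$. We also get
\[
|\hat v-v-\mu f_j(z)|\le O(\mu)\int\Bigl(\frac{\mu|s|+\mu^2\ell}{(|z|+|s|)^2}+\frac{\mu}{|z|+|s|}\Bigr)|ds|,
\]
which proves the formula for $\hat v$.

The mirror sector $-5\pi/4<\arg z<-7\pi/16$ is treated with the line $e^{-3\pi i/8}\mathbb R$. On the overlap the two paths give the same map for $|z|$ of order $\rho_0$, and hence for all $z$. For the inverse map we traverse the paths backwards. Q.E.D.

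\subsection{The separatrices away from the pinch}

Let $R$ be the rectangle $|\Re\psi|\le\pi$, $-L\le\Im\psi\le0$. Its lower corners are $\psi_\pm=\pm\pi-iL$.

\stat{Lemma 3} Under condition 1, the points $(\psi_\pm,0)$ are saddles of the field $(v,W')$. They are joined by the graph of
\[
v_0=\sqrt{2(W-W(\psi_+))},
\]
where $v_0>0$ between $\psi_-$ and $\psi_+$. This branch extends to $R$ and to $\Sigma$ near $0$, with $v_*:=v_0(0)>0$.

Let $G^u$ be the open set of points whose backward orbit under $\dot\psi=v_0(\psi)$ tends to $\psi_-$. Then $G^u$ contains the segment $[-iL,0)$ and all points sufficiently near $0$ with $-5\pi/4<\arg\psi\le-\pi/2$. The set $G^s$ of points whose forward orbit tends to $\psi_+$ contains the mirror images of these points under $\psi\mapsto-\bar\psi$.

\pf{Proof} By (\ref{W}), $\Im W$ vanishes on the lower side of $R$ and on the lines $\Re\psi=0,\pm\pi$. The maximum principle and condition 1 give
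\[
-\Im W(x+iy)\ge c\,\sin x\,\frac{\sinh(y+L)}{\sinh L},\qquad 0\le x\le\pi,\quad -L\le y\le0.
\]
Take normal derivatives on the three sides where both members vanish. On the lower side we find $-W'(x-iL)\ge c\sin x/\sinh L$, so that $W''(\psi_+)>0$. Upwards, $W$ increases strictly on $x=0$ and decreases strictly on $x=\pi$.

Hence, in the right half of $R$, the function $v_0$ vanishes only at $\psi_+$ and satisfies $-\pi/2\le\arg v_0\le0$. Orbits move rightwards and downwards, strictly so on the upper side, and the lower and right sides are themselves orbits. So all forward orbits in the right half, apart from its upper corners, tend to $\psi_+$. Since $W(-\bar\psi)=\overline{W(\psi)}$, backward orbits in the left half tend to $\psi_-$.

By Lemma 2, $v_0\to v_*$ as $\psi\to0$ in $\Sigma$. Choose a small $a>0$ such that $|\arg v_0|<\pi/8$ for $\psi\in\Sigma$, $|\psi|<2a$. A backward orbit starting near $0$ in the stated sector stays in that sector until it meets the line $\Re\psi=-a$. The function
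\[
T(\psi)=\Im\int_0^\psi\frac{d\psi}{v_0}
\]
is constant on orbits and increases upwards along this line. Also $T(-a)>0$, because $\Im v_0>0$ on $(-a,0)$. As $T(\psi)\to0$ for $\psi\to0$, the orbit meets the line below the real axis, and therefore in the left half of $R$. Q.E.D.

\vskip.3cm
By (\ref{Phi}), $\Phi$ has hyperbolic fixed points $O_\pm=(\psi_\pm,0)+O(\mu)$. The next lemma is standard for maps close to the identity (compare Fontich and Sim\'o, 1990).

\stat{Lemma 4} Over any relatively compact open subset of $G^u$, for small $\mu$, the unstable curve of $O_-$ contains on each section a holomorphic graph $v=Y^u(\psi)$, with $Y^u\to v_0$ uniformly as $\mu\to0$. The maps $\Phi_j$ send these graphs into one another, as long as the image lies over the given set. The same holds for the stable curve $v=Y^s(\psi)$ of $O_+$ over $G^s$.

\pf{Proof} Let $\lambda$ be the unstable multiplier. Solve $\Phi(U(w))=U(\lambda w)$, $U(0)=O_-$, by a power series, normalizing the $\psi$-component of $U'(0)$ to $1$. The nonlinear part of $\Phi$ is $O(\mu)$, and the matrices $\mu(\lambda^n-D\Phi(O_-))^{-1}$, $n\ge2$, are bounded uniformly in $n$ and $\mu$. By the method of majorants, $U$ converges on a fixed disc. As $\mu\to0$ it tends there to the corresponding parametrization $U_0$ for the averaged flow.

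Extend $U$ by applying $O(1/\mu)$ iterates of $\Phi$. By (\ref{Phi}) these form a convergent Euler scheme, so $U\to U_0$ on compact subsets of the domain which parametrizes $G^u$. The $\psi$-component of $U_0$ is univalent there. By Rouch\'e's theorem so is that of $U$ on compact subsets, and this gives the graph. On the other section we use $\Phi_0\circ U$. Invariance follows from the functional equation. Q.E.D.

\subsection{Continuation to the pinch}

Let $\delta=\pi\mu v_*$. This is the approximate length of one step near the pinch.

\stat{Lemma 5} There is $\rho>0$ such that the following holds for small $\mu$ and $j=0,1$. On the initial section of $\Phi_j$, the function $Y^u$, expressed in terms of $z$, continues holomorphically from a neighbourhood of $-i\rho$ to
\[
D_0=\{z:\ {\rm dist}(z,[-i\rho,0])<\delta/4\}.
\]
There $|Y^u-v_*|\le v_*/10$ and $dY^u/dz=O(\ell)$. The same holds for $Y^s$ on the final section, in terms of $\hat z$.

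\pf{Proof} Let $N=\lfloor\rho/\delta\rfloor$ and
\[
D_n=\{z:\ {\rm dist}(z+n\delta,[-i\rho,0])<(n+1)\delta/4\},\qquad 0\le n\le N.
\]
For $n\ge1$ and $z\in D_n$, we have $n\delta/2\le|z|\le3\rho$ and $-7\pi/6\le\arg z<-\pi/2$. In particular the disc of radius $|z|/10$ about $z$ lies in $\Sigma$. Using the coordinate $z$ on both sections, Lemma 2 expresses a step as
\begin{equation}\label{step2}
z_+=z+\pi\mu v+O(\mu^2\ell),\qquad v_+=v+\mu f(z)+O(\mu^2\ell),
\end{equation}
where $f$ is $f_0$ or $f_1$. All implied constants below are independent of $\rho$.

We construct graphs $Y_n$ over $D_n$, on the initial section of $\Phi_{j-n}$, by descending induction. For small $\rho$, $D_N$ lies in a compact subset of $G^u$ independent of $\mu$, and we take $Y_N=Y^u$. For $\mu$ small in terms of $\rho$, Lemmas 2 and 4 give
\[
Y_N-v_*=O(\rho\ln(1/\rho)),\qquad Y_N'=O(\ln(1/\rho)).
\]
Suppose that $|Y_n-v_*|\le v_*/10$. On the graph of $Y_n$ we then have $|z_+-z-\delta|<\delta/8$. For $\zeta\in D_{n-1}$, the disc of radius $\delta/6$ about $\zeta-\delta$ lies in $D_n$. By Rouch\'e's theorem the equation $z_+=\zeta$ has exactly one solution in $D_n$, and it is simple. This defines a holomorphic $Y_{n-1}$. The total change of $v$ over all the steps is at most
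\[
\sum_{n=1}^NO\bigl(\mu\ln(1/n\delta)+\mu^2\ell\bigr)=O(\rho\ln(1/\rho))+o(1).
\]
So the bound $v_*/10$ persists if $\rho$ is small.

Next we bound the slopes. Cauchy's estimates applied to (\ref{step2}) give, on $D_n$,
\[
\partial_zv_+=O(1/n),\quad \partial_vv_+=1+O(\mu^2\ell),\quad
\partial_zz_+=1+O(\mu\ell/n),\quad \partial_vz_+=O(\mu).
\]
Let $m_n=\sup|Y_n'|$. As long as $m_n=O(\ell)$, we get
\[
m_{n-1}\le m_n+c_2\bigl(1/n+\mu m_n^2+\mu\ell\,m_n/n\bigr)
\]
for a constant $c_2$. Put $b_n=-\ln((n+1)\delta)$. Then $b_{n-1}-b_n\ge1/(2n)$ and $\mu b_n^2=O(\rho\ln^2\!\rho)/n$. Choose $M\ge4c_2$, independent of $\rho$, with $m_N\le Mb_N$. For small $\rho$ and $\mu$, the bound $m_n\le Mb_n$ implies
\[
m_{n-1}\le Mb_n+2c_2/n\le Mb_{n-1}.
\]
Hence $m_0=O(\ell)$.

Finally, the discs $|z+n\delta+i\rho|<(n+1)\delta/4$ all lie in one compact subset of $G^u$. Each contains the preimage of the next. By the invariance in Lemma 4, $Y_n=Y^u$ on each of them. So $Y_0$ is the required continuation. For $Y^s$ we use the inverse maps and the mirror sets. Q.E.D.

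\pf{Proof of Theorem 1} Near $\psi^r=0$, the real separatrices of the points corresponding to $O_-$ and $O_+$ are analytic graphs $y^u$ and $y^s$. By reversibility, $y^s(\psi^r)=y^u(-\psi^r)$.

Suppose that $y^u\equiv y^s$ for a sequence $\mu\to0$. Then $Y^u=Y^s$ near $-iL$. By Lemmas 3 and 4, this equality extends to a neighbourhood of $[-iL,-i\rho/2]$, on both sections. Thus, for $j=0,1$ and $z$ near $-i\rho$,
\begin{equation}\label{match}
\hat v\bigl(z,Y^u(z)\bigr)=Y^s\bigl(\hat z(z,Y^u(z))\bigr).
\end{equation}
By Lemmas 2 and 5, both sides are holomorphic on the connected set
\[
\{{\rm dist}(z,[-i\rho,0])<\delta/8,\quad \Im z<0,\quad |z|>\mu^{7/4}\},
\]
so (\ref{match}) holds throughout it. Take $t_0=\mu^{3/2}$. For $\Im z<0$ and $t_0/2\le|z|\le10t_0$, formula (\ref{step}) and the slope bounds turn (\ref{match}) into
\[
\mu f_j(z)=Y^s(0)-Y^u(0)+O(\mu^{3/2}\ell).
\]
Adding these relations for $j=0,1$ shows that $W'$ differs from a constant by $O(\mu^{1/2}\ell)$ on this half-annulus. Cauchy's estimate gives $t\,W''(-it)=O(\mu^{1/2}\ell)$ for $t_0\le t\le5t_0$, which contradicts condition 2.

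Therefore, for all small $\mu$, the odd analytic function $y^u-y^s$ is not identically zero. It has a zero of finite odd order at $\psi^r=0$. Since $p$ and $q$ are coprime, a translation of $(\theta_1,\theta_2)$ by a vector of $2\pi\mathbb Z^2$ shifts $\psi^r$ by $2\pi$. So $O_-$ and $O_+$ represent the same periodic orbit, and the crossing is homoclinic.

It is known that such a crossing produces chaos (Burns and Weiss, 1995; see also Rayskin, 2024). In our setting a transverse point can be found directly. By Moser (1956), in suitable analytic coordinates the local Poincar\'e map of the periodic orbit is
\[
(x,y)\mapsto(\lambda(w)x,\ y/\lambda(w)),\qquad w=xy,\quad \lambda(0)>1.
\]
An arc of the unstable curve crosses the $y$-axis with odd order at some $y_0\ne0$. An arc of the stable curve crosses the $x$-axis with odd order at some $x_0\ne0$. These arcs are therefore given by $y=y(w)$ and $x=x(w)$, for small $w$ of either sign, with $wy'(w),wx'(w)\to0$ as $w\to0$.

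The $n$-th image of the first arc meets the second where $w\lambda(w)^n=x(w)y(w)$. For large $n$ this equation has a root $w\sim x_0y_0\lambda(0)^{-n}$. The logarithmic derivatives of its two sides there are $1/w+O(n)$ and $o(1/w)$. So the root is simple and the intersection is transverse. Q.E.D.

\section{Non-integrability at non-zero energy}

\subsection{Choice of the resonance}

At resonances of high order, (\ref{am}) makes $W$ almost explicit. We need two elementary inequalities.

\stat{Lemma 6} For $0<x<\pi$,
\[
\sum_{n\ge1}\frac{(-1)^{n-1}\sin nx}{n^2}\ge\ln2\,\sin x,\qquad
\Bigl|\sum_{n\ge2}n^{-2+4i}\sin nx\Bigr|\le1.69\,\sin x.
\]

\pf{Proof} Since $n^{-2}=\int_0^1t^{n-1}\ln(1/t)\,dt$, the first sum equals
\[
\sin x\int_0^1\frac{\ln(1/t)\,dt}{1+2t\cos x+t^2}\ \ge\ \sin x\int_0^1\frac{\ln(1/t)\,dt}{(1+t)^2}=\ln2\,\sin x.
\]
For the second, put $g_n=n^{-1+4i}$. By the substitution $x\to\pi-x$, it suffices to bound
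\[
\sum_{n\ge2}(\pm1)^ng_n\frac{\sin nx}{n\sin x},\qquad 0<x\le\pi/2,
\]
for both signs.

The partial sums of $\sum_{n\ge2}(\pm1)^ng_n$ have modulus at most $b=(1+\sqrt{17})/4<1.281$. For the upper sign, the midpoint rule for $\int t^{-1+4i}dt$ bounds them by
\[
\tfrac12+\tfrac{19}{24}\sum_{n\ge2}(n-\tfrac12)^{-3}<1.
\]
For the lower sign, use $|g_n-g_{n+1}|\le\sqrt{17}\,(1/n-1/(n+1))$ in the identity
\[
2\sum_{n=2}^m(-1)^ng_n=g_2+\sum_{n=2}^{m-1}(-1)^n(g_n-g_{n+1})+(-1)^mg_m.
\]

For $n\le N=\lfloor\pi/x\rfloor$, the factors $\sin nx/(n\sin x)$ are non-negative and decreasing. By Abel's inequality these terms contribute at most $b\cos x$. The remaining terms contribute at most
\[
\frac1{(N+\frac12)\sin x}\le\frac{x}{(\pi-x/2)\sin x}.
\]
The last expression is increasing. It equals $2\sqrt2/7<0.405$ at $\pi/4$ and $2/3$ at $\pi/2$. The total is therefore less than $1.281+0.405$ for $x\le\pi/4$, and less than $0.906+0.667$ for $x\ge\pi/4$. Q.E.D.

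\stat{Lemma 7} There are infinitely many odd $q$ for which conditions 1 and 2 of Theorem 1 hold for both signs of $\epsilon$.

\pf{Proof} Put
\[
\chi_1=2\ln q+\gamma(J_1^*),\quad \chi_2=2\ln p+\gamma(J_2^*),\quad
\chi_+=\chi_1+\chi_2-\pi,\quad \chi_-=\chi_1-\chi_2.
\]
Multiplying the expansions (\ref{am}) in (\ref{W}) gives, with $c_q>0$ and an error uniform in $n$ and $q$,
\begin{equation}\label{wn}
w_n=c_q\frac{(-1)^{(n-1)\nu}}{n^2}\Bigl[\cos(4\ln n+\chi_+)-(-1)^n\cos\chi_-+O\Bigl(\frac1{nq}\Bigr)\Bigr].
\end{equation}
As $q\to\infty$, we have $\chi_-\to0$ and $\chi_+=4\ln q+{\rm const}+o(1)$. Thus $\chi_+$ tends to infinity in steps which tend to zero. We restrict $q$ to a subsequence along which $\chi_+\to0$ modulo $2\pi$.

By (\ref{W}), $-\Im W(x)=\sum w_n(1-e^{-2nL})\sin nx$. For $\nu=0$, Lemma 6 and the bound $|\sin nx|\le n\sin x$ give
\[
-\Im W(x)\ge c_q\bigl[\cos\chi_+-1.69+\ln2\,\cos\chi_--O(1/q)\bigr]\sin x.
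\]
The bracket tends to $1+\ln2-1.69>0$. The case $\nu=1$ reduces to this one by $x\to\pi-x$. Condition 1 therefore holds for all large $q$ in the subsequence.

Now fix such a $q$ and let $t\to0^+$. Then
\[
t\,W''(-it)=-t\sum n^2w_ne^{-nt}+O(t).
\]
The error terms in (\ref{wn}) contribute $O(t\ln(1/t))$. So do the alternating terms, by partial summation. Comparison with an integral gives $t\sum n^{4i}e^{-nt}=\Gamma(1+4i)\,t^{-4i}+o(1)$. Hence
\[
-\frac{t\,W''(-it)}{c_q}=o(1)+
\begin{cases}
\Re\bigl(e^{i\chi_+}\Gamma(1+4i)\,t^{-4i}\bigr),&\nu=0,\\
\cos\chi_-,&\nu=1.
\end{cases}
\]
Since $4\ln5>2\pi$, condition 2 follows in both cases. Q.E.D.

\subsection{Real dynamics}

We can now state the main result.

\stat{Theorem 8} Let $-1<C<1$. There is $E_*>0$, depending only on $C$, with the following property. For every $E\ne0$ and every integer $k$ with $|E|e^{-2\pi k}<E_*$, the system (\ref{H}) has, at energy $E$ and over the $k$-th cell, a hyperbolic periodic orbit with a transverse homoclinic orbit. Consequently, for every $E\ne0$:

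1. the surface ${\cal H}=E$ contains infinitely many disjoint compact hyperbolic invariant sets of positive topological entropy;

2. every real-analytic invariant defined on this surface is constant on each connected component which contains one of these sets.

\noindent
In particular, (\ref{H}) is real-analytically integrable at energy $E$ if and only if $E=0$.

\pf{Proof} Fix $q$ as in Lemma 7. Theorem 1 gives $E_*>0$ such that (\ref{HP}) has a transverse homoclinic orbit in the cell whenever $0<|\epsilon|<2E_*$. Apply this with $\epsilon=-2Ee^{-2\pi k}$. The change of time is analytic and positive, so it preserves hyperbolicity and transversality. A transverse homoclinic orbit gives a horseshoe in any neighbourhood of its closure, and an analytic invariant is constant on a neighbourhood of the horseshoe (Moser, 1973, ch.~III). This gives 1 and 2. At $E=0$ we have the invariant recalled in section 1. Q.E.D.

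\vskip.3cm
For $0<C<1$ and large $k$, the component over the $k$-th cell is compact, and it carries the bound motion studied in PR. When $|E|<E_*$ the theorem applies to the cell $k=0$ considered there.

\subsection{Meromorphic invariants}

The case $C=1$ of PR is degenerate: the zero-energy surface consists of isolated equilibria, so there are no tori to perturb. It is covered, for a smaller class of invariants, by the following result.

\stat{Theorem 9} For every real $C$ and every $E\ne0$, the complex surface ${\cal H}=E$ in the variables $(u,\phi,p_u,p_\phi)$ carries no non-constant meromorphic invariant. This excludes, in particular, weak invariants of any degree in the momenta with coefficients meromorphic in $\ln r$ and $\vartheta$.

\pf{Proof} The zero level of (\ref{HN}) contains the invariant curve
\[
\phi=p_\phi=0,\qquad p_u^2=2Z(u),\qquad Z=Ee^{2u}+\cos u-C,
\]
from which we delete any equilibria. Its normal variational equation is
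\begin{equation}\label{nve}
2Z\varphi_{uu}+Z'\varphi_u+\cos u\ \varphi=0.
\end{equation}
By Ziglin (1982), a non-constant meromorphic invariant yields a non-constant homogeneous rational invariant of the monodromy group along the curve. Its zeros and poles form a finite non-empty invariant subset of $\mathbb{CP}^1$. Such a set consists of fixed points of every loxodromic element. It therefore suffices to find two loxodromic elements with no common fixed point.

Choose $u_0$ with $2Ee^{(2+i)u_0}=-1$, and put $u_n=u_0+2\pi in/(2+i)$. Then $\Im u_n\to+\infty$ as $n\to+\infty$. Locally uniformly in $w$,
\[
2e^{iu_n}Z(u_n+w)\to e^{-iw}-e^{2w},\qquad 2e^{iu_n}\cos(u_n+w)\to e^{-iw}.
\]
So the translates of (\ref{nve}) converge to
\[
2(1-\zeta)\varphi_{ww}-(i+2\zeta)\varphi_w+\varphi=0,\qquad \zeta=e^{(2+i)w}.
\]
In the variable $\zeta$ this is a Riemann equation. Its exponents at $0$, $1$ and $\infty$ are
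\[
\Bigl\{\frac{i}{2+i},\ \frac{-i}{2(2+i)}\Bigr\},\qquad \Bigl\{0,\ \frac12\Bigr\},\qquad \Bigl\{0,\ \frac1{2+i}\Bigr\}.
\]
No sum of one exponent from each pair is real, so the monodromy is irreducible. The exponent differences at $0$ and $\infty$ are not real, so the two local monodromies there are loxodromic. They generate the group and hence have no common fixed point. High powers of them generate a Schottky group. Any two non-commuting elements of its commutator subgroup are loxodromic with no common fixed point.

Represent two such elements by loops with winding number zero about both $\zeta=0$ and $\zeta=1$. These lift to closed loops in the $w$-plane on which $\sqrt{e^{-iw}-e^{2w}}$ is single-valued. For large $n$, their translates by $u_n$ lift to closed loops on the invariant curve, and the monodromies of (\ref{nve}) along them converge to the two chosen elements. Being loxodromic with no common fixed point is an open condition. Q.E.D.

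\section{Conclusions}

The results on the prototype (\ref{H}) are the following:

--- For $-1<C<1$, zero is the only energy at which the system is real-analytically integrable. Every other energy surface, small or large, contains infinitely many horseshoes.

--- For every real $C$, zero is the only energy at which there is a meromorphic second invariant.

--- The splitting is obtained for all small values of the parameter, with no asymptotic formula and no Stokes constant to evaluate. Besides twist and reversibility, the proof uses only the boundedness of the perturbation near its branch points and two properties of its average.

Some restriction on $C$ is necessary in Theorem 8. For $C>\sqrt5/2$ the potential decreases strictly along rays, so $r^2$ is strictly convex in time and there are no compact invariant sets. We have not decided the real-analytic problem for $1\le C\le\sqrt5/2$ or for $C\le-1$. The method also gives no lower bound for the splitting, and at a given large energy it says nothing about the outer cells.

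\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Baldom\'a, I., Fontich, E., Guardia, M. and Seara, T. M.: 2012, {\it J. Differential Equations} {\bf 253}, 3304.

Burns, K. and Weiss, H.: 1995, {\it Comm. Math. Phys.} {\bf 172}, 95.

Delshams, A. and Ram\'\i rez-Ros, R.: 1996, {\it Nonlinearity} {\bf 9}, 1.

Flajolet, P. and Odlyzko, A.: 1990, {\it SIAM J. Discrete Math.} {\bf 3}, 216.

Fontich, E. and Sim\'o, C.: 1990, {\it Ergodic Theory Dynam. Systems} {\bf 10}, 295.

Gidea, M. and Motonaga, S.: 2026, arXiv:2610.30354.

Grammaticos, B., Ramani, A. and Papageorgiou, V.: 1991, {\it Phys. Rev. Lett.} {\bf 67}, 1825.

Guardia, M.: 2012, arXiv:1204.2784.

Guardia, M. and Seara, T. M.: 2012, {\it Nonlinearity} {\bf 25}, 1367.

Hall, L. S.: 1983, {\it Physica D} {\bf 8}, 90.

Moser, J.: 1956, {\it Comm. Pure Appl. Math.} {\bf 9}, 673.

Moser, J.: 1973, {\it Stable and Random Motions in Dynamical Systems}, Princeton University Press.

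Motonaga, S. and Yagasaki, K.: 2023, {\it Arch. Ration. Mech. Anal.} {\bf 247}; arXiv:2109.05727.

Pucacco, G. and Rosquist, K.: 2004, {\it Celest. Mech. Dyn. Astron.} {\bf 88}, 185; arXiv:nlin/0308033.

Pucacco, G. and Rosquist, K.: 2005, {\it J. Math. Phys.} {\bf 46}; arXiv:0804.2767.

Pucacco, G. and Rosquist, K.: 2017, {\it J. Geom. Phys.} {\bf 115}, 16.

Rayskin, V.: 2024, arXiv:2408.11314.

Rosquist, K. and Pucacco, G.: 1995, {\it J. Phys. A} {\bf 28}, 3235.

Ushiki, S.: 1980, {\it C. R. Acad. Sci. Paris} {\bf 291}, 447.

Yagasaki, K.: 2021, arXiv:2106.04930.

Ziglin, S. L.: 1982, {\it Funct. Anal. Appl.} {\bf 16}, 181.

\endgroup
\end{document}
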